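\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title[Global convergence of energy-distance flows]{Global convergence of
energy-distance flows \\ with weak noise or finitely many particles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Wasserstein gradient flows of the energy distance in $\R^3$ and of the
$\dot H^{-s}$ distance on $\T^d$, $1<s\le 2$, are studied for general targets and
large initial data. With a small Brownian noise of strength $\kappa$, they are shown
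to approach the target on the time scale $\log^2(1/\kappa)$, whereas the known
general bounds are exponential in $1/\kappa$. In $\R^3$, the noise may be switched
off as fast as $e^{-\sqrt t}$. For the noise-free $N$-particle flow of the energy
distance in two and three dimensions, all local minimizers approximate the target
at an algebraic rate in $N$, and so do the limits of almost all trajectories if the
potential of the target is analytic. The proofs combine a localized entropy
inequality, a moment identity, and a quantitative domination principle.
\end{abstract}

\keywords{Energy distance, maximum mean discrepancy, mean-field Langevin dynamics,
entropy method, domination principle, long-time behavior.}

\subjclass[2020]{35B40, 35Q84, 31B15, 49Q22, 82C22.}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

We ask whether the solutions to the nonlocal drift-diffusion equation
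\begin{align}
  & \pa_t\rho - \kappa(t)\Delta\rho + \diver(\rho v) = 0,\quad
  v = -\na K*(\rho-\nu)\quad\mbox{in }\Omega,\ t>0, \label{1.eq} \\
  & \rho(0) = \rho^0\quad\mbox{in }\Omega, \label{1.ic}
\end{align}
converge to the given probability measure $\nu$, called the target. Here,
$\rho(\cdot,t)$ is a probability density and $\kappa\ge 0$ is the strength of the
noise. In the {\em Euclidean case}, we take $\Omega=\R^3$ and $K(x)=-|x|/(8\pi)$,
which is the kernel of $(-\Delta)^{-s}$ with $s=2$. In the {\em periodic case},
$\Omega=\T^d=\R^d/\Z^d$ with $d\ge 1$, and $K$ is the mean-free kernel of
$(-\Delta)^{-s}$ with $1<s\le 2$. For $\kappa=0$, equation \eqref{1.eq} is the
Wasserstein gradient flow of the squared maximum mean discrepancy
$$
  E(\rho) = \frac12\int_\Omega\int_\Omega K(x-y)\,d(\rho-\nu)(x)\,d(\rho-\nu)(y).
$$
In the Euclidean case, $E$ is a multiple of the energy distance of statistics.
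For $\kappa>0$, equation \eqref{1.eq} is known as the mean-field Langevin dynamics.

In generative modeling and quantization \cite{HWAH24,MaJo18}, one works with
particles instead of densities. The particle version of \eqref{1.eq} reads
\begin{equation}\label{1.part}
  dX_i = \bigg({-\frac1N}\sum_{j\neq i}\na K(X_i-X_j) + \na K*\nu(X_i)\bigg)dt
  + \sqrt{2\kappa}\,dB_i,\quad i=1,\ldots,N,
\end{equation}
where $B_i$ are independent Brownian motions. The drift equals $-N\na_{x_i}E_N$,
where $E_N(X)=E(\rho_X)$ and $\rho_X=N^{-1}\sum_i\delta_{x_i}$ for
$X=(x_1,\ldots,x_N)$.

The functional $E$ is in general not displacement convex, and it has singular
critical points different from $\nu$. Global convergence has therefore been a
central question since \cite{AKSG19}, where it was obtained under a condition on the
unknown trajectory. It holds for the Coulomb kernel on the torus, $s=1$
\cite{BoVi23,CCCF26}, and the one-dimensional energy distance is displacement convex
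\cite{DSBHS26}. For $s>1$, convergence is known for smooth data close to a smooth
positive target \cite{CCCF26} and for the uniform target \cite{LiRi26}. For the
energy distance in $\R^d$, Rosenzweig, Slep\v{c}ev, and Wang \cite{RSW26} proved
convergence under the assumption of a time-uniform $L^p$ bound. They also showed
that noise-free particle trajectories approach the critical set of $E_N$, and they
found critical configurations that stay away from the target as $N\to\infty$.
Global minimizers of $E_N$ are known to converge to $\nu$ \cite{MaJo18}, but a
descent method can only be expected to find local ones. Local minimizers have been
studied for Gaussian kernels and particles with adjustable weights in \cite{LKS26},
and a modification of the flow by jumps was proposed in \cite{DLRR26}.

For $\kappa>0$, the general theory \cite{Chi22,NWS22} rests on a logarithmic Sobolev
inequality with a constant of order $e^{-C/\kappa}$. Since the error caused by the
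noise is small only for small $\kappa$, the resulting time bounds are exponential in
the inverse accuracy, and the annealing theorem of \cite{Chi22} requires $\kappa(t)$
to decay as slowly as $1/\log t$. For the kernels above, we replace the time scale
$e^{C/\kappa}$ by $\log^2(1/\kappa)$. We also prove that $E_N$ has no local
minimizers far from the target in dimensions two and three. No smallness is assumed,
and the target need not be positive or continuous.

Our starting point is the idea that J\"ungel and Zamponi \cite{JuZa22} used to
construct solutions to fractional cross-diffusion systems: a drift given by a
positive definite Riesz interaction dissipates the Boltzmann entropy at a rate that
is a squared fractional Sobolev norm, however small the diffusion is. For
\eqref{1.eq}, setting $G=-\Delta K$ and $q=\diver v=G*(\rho-\nu)$, we have formally
\begin{equation}\label{1.ent}
  \frac{d}{dt}\int_\Omega\rho\log\rho\,dx + 4\kappa\int_\Omega|\na\sqrt\rho|^2dx
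  = -\int_\Omega q\rho\,dx \le -\|\na(-\Delta)^{-s/2}\rho\|_2^2 + C.
\end{equation}
Entropy identities have been applied to the long-time behavior of flows with uniform
or Gaussian targets in \cite{LiRi26} and \cite{CoSa25}. For a general target and
$s>3/2$, estimate \eqref{1.ent} does not suffice, because measures on hypersurfaces
have finite entropy production. We therefore {\em localize} the entropy to the region
where a mollification of $q$ is positive. The flow expands volumes there, and the
entropy is consumed at a fixed rate. As the noise limits the available entropy to
$C\log(1/\kappa)$, this region carries little mass most of the time. In other words,
$G*\rho\le G*\nu$ holds approximately on the support of $\rho$. For $s\le 2$, the
domination principle of potential theory \cite{Lan72} should extend this inequality
to all of $\Omega$.

Two obstacles remain. The inequality is known only after mollification and only off
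a set of small mass, while $q$ has no uniform modulus of continuity. We prove a
domination principle that tolerates both errors (Lemma \ref{lem.dom}). It uses the
fact, familiar from two-phase free boundary problems \cite{ACF84}, that two
nonnegative subsolutions with disjoint supports cannot both be large near the same
point. Moreover, in the whole space, $q\le 0$ does not imply $\rho=\nu$, as is seen by
convolving $\nu$ with a Gaussian. We exclude such states by examining the velocity of
the outermost particles (Lemma \ref{lem.neg}), and we control the energy at infinity
by a moment identity.

Our assumptions are the following:
\begin{enumerate}
\item[(H1)] Target: In the Euclidean case, $\nu$ is a probability measure with finite
third moment such that $\nu(B_r(x))\le C_\nu r^2$ for all $x\in\R^3$ and $r>0$.
In the periodic case, $\nu$ is a bounded probability density.
\item[(H2)] Noise: $\kappa:[0,\infty)\to[0,1]$ is continuous and nonincreasing, and
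it is either positive or identically zero.
\item[(H3)] Initial datum: $\rho^0$ is a bounded probability density, with finite
second moment in the Euclidean case.
\end{enumerate}
The growth condition in (H1) is satisfied by bounded densities on $\R^3$, on a plane,
or on a compact smooth surface.

\begin{definition}
A {\em solution} to \eqref{1.eq}--\eqref{1.ic} is a curve of probability densities
$$
  \rho\in C^0([0,\infty);L^1(\Omega))\cap
  L^\infty_{\rm loc}([0,\infty);L^\infty(\Omega))
$$
that satisfies \eqref{1.ic} and solves \eqref{1.eq} in the sense of distributions.
\end{definition}

The map $\rho\mapsto v$ is affine and continuous from $L^1\cap L^\infty$ to
$W^{1,\infty}$. If $\kappa>0$, Banach's fixed-point theorem applied to the Duhamel
formula gives a unique local solution. It is global, since $\diver v\ge -C$ implies
that $\|\rho(t)\|_\infty\le e^{Ct}\|\rho^0\|_\infty$. For $\kappa=0$ and bounded
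targets on $\R^3$, global well-posedness is shown in \cite{RSW26}.

In the following theorems, the exponent $\theta\in(0,1)$ depends only on $d$ and $s$,
and the constant $C$ depends only on $d$, $s$, $\nu$, and $\rho^0$.

\begin{theorem}[Energy distance in $\R^3$]\label{thm.R3}
Let (H1)--(H3) hold in the Euclidean case and let $\rho$ be a solution to
\eqref{1.eq}--\eqref{1.ic}.
\begin{enumerate}[\rm (i)]
\item If $\kappa>0$, then for all $T\ge 1$,
\begin{equation}\label{1.R3}
  \frac1T\int_0^T E(\rho(t))dt \le C\bigg[\frac{\log^2(e/\kappa(T))}{T}
  \bigg(1+\int_0^T\kappa\,dt\bigg)\bigg]^\theta.
\end{equation}
If, in addition, $\kappa$ is integrable and $\log(1/\kappa(t))=O(\sqrt t)$, then
$E(\rho(t))\to 0$ as $t\to\infty$. For $\kappa(t)=\exp(-t^b)$ with $0<b<1/2$, it holds
that $E(\rho(t))=O(t^{-(1-2b)\theta})$.
\item If $\kappa=0$, then $E(\rho(t))\to 0$ provided that
$\log(e+\|\rho(t)\|_p)=O(\sqrt t)$ for some $p>1$ or that the trajectory has finite
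length, $\int_0^\infty\|v\|_{L^2(\rho(t))}dt<\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sobolev distances on $\T^d$]\label{thm.Td}
Let (H1)--(H3) hold in the periodic case with $\kappa>0$. Then the solution to
\eqref{1.eq}--\eqref{1.ic} satisfies
$$
  E(\rho(t))\le C\bigg[\log^2\frac{e}{\kappa(t)}\,
  \bigg(\frac1t+\sqrt{\kappa(t/2)}\bigg)\bigg]^\theta,\quad t\ge 2.
$$
\end{theorem}

\begin{theorem}[Particles without noise]\label{thm.det}
Let $d\in\{2,3\}$, $K(x)=-|x|/(8\pi)$, and $N\ge 2$, and let $\nu$ be a bounded
probability density on $\R^d$ with finite third moment.
\begin{enumerate}[\rm (i)]
\item Every configuration $X\in(\R^d)^N$ of distinct points with $\na E_N(X)=0$ and
$\na^2E_N(X)\ge 0$ satisfies $E_N(X)\le CN^{-\theta}$.
\item Suppose that $K*\nu$ is real analytic. Then, for Lebesgue almost every initial
configuration, the solution to \eqref{1.part} with $\kappa=0$ converges as
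$t\to\infty$, and $\lim_{t\to\infty}E_N(X(t))\le CN^{-\theta}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Particles with noise]\label{thm.sto}
Let (H1) and (H3) hold in the Euclidean case, let $\kappa\in(0,1]$ be constant, and
let $X(t)$ solve \eqref{1.part} with independent initial positions of law $\rho^0$.
Then, for $T\ge 1$ and $N\ge 2$,
$$
  \frac1T\int_0^T\EE\,E_N(X(t))dt
  \le C\bigg(\kappa+\frac{1}{\kappa T}+\frac1N\bigg)^\theta.
$$
\end{theorem}

Some comments are in order. First, the choice $\kappa=1/N$ and $T=N^2$ in Theorem
\ref{thm.sto} shows that both the number of particles and the running time can be
taken polynomial in the inverse accuracy. The exponent $\theta$ produced by our proofs
is very small, and we have not tried to optimize it.

Second, the analyticity in Theorem \ref{thm.det} (ii) holds for every convolution of
a probability measure with finite third moment and a Gaussian. It is used only to
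ensure that the trajectory converges. The saddle points of \cite{RSW26}, which
concentrate on a line although the target is uniform on a ball, show that the Hessian
condition in part (i) cannot be dropped.

Third, we do not prove unconditional convergence when both $\kappa=0$ and $N=\infty$.
Theorem \ref{thm.R3} (ii) weakens the uniform $L^p$ bound assumed in \cite{RSW26} to a
growth of order $e^{C\sqrt t}$, but the a priori bound is $e^{Ct}$. We also make no
claim for $s>2$, in particular for the energy distance in dimensions $d\ge 4$, since
$G$ is then no longer the Green function of a Markov semigroup.

Section \ref{sec.est} contains the a priori estimates, including the localized
entropy inequality. In Section \ref{sec.stat}, we show that almost stable states are
close to the target. Theorems \ref{thm.R3} and \ref{thm.Td} are proved in Section
\ref{sec.limit}, and Theorems \ref{thm.det} and \ref{thm.sto} in Section
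\ref{sec.part}. The lemma on subsolutions with disjoint supports is given in the
Appendix.

\subsection*{Notation}

We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, $z_\pm=\max\{0,\pm z\}$, and
$B_r=B_r(0)$. Integrals without a domain are taken over the whole space. We set
$\alpha=s-1\in(0,1]$, $A=(-\Delta)^\alpha$, and $P_t=e^{-tA}$. To a probability measure
$\rho$ (with finite first moment in the Euclidean case), we associate $\mu=\rho-\nu$,
$v=-\na K*\mu$, $q=G*\mu$, $q_t=P_tq$, and
$$
  D=\int|v|^2d\rho,\quad W=\int|v|d\nu,\quad I(\rho)=\int G*\rho\,d\rho,
$$
with the convention $\na K(0)=0$. Let $\gamma\in(0,1/2]$ be the exponent of Lemma
\ref{lem.two}. Throughout the paper, a level $a\in(0,1]$ determines the smoothing time
$\tau$ and the mass $Z_a$ of the expanding region by
\begin{equation}\label{1.Z}
  \tau=a^{3/\gamma}\le a^6,\qquad Z_a=\rho(\{q_{2\tau}>a\}).
\end{equation}
Generic positive constants $c$, $C$, and $a_0$ never depend on $\kappa$, $a$, $N$, or
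time.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A priori estimates}\label{sec.est}

We begin with some facts that hold for every probability measure $\rho$ as above.
In the Euclidean case, $G(x)=1/(4\pi|x|)$. In the periodic case, $G$ is integrable,
mean-free, and bounded from below. In both cases $Aq=\mu$, and (H1) implies that
$|G*\nu|\le C$ and $P_t\nu\le Ct^{-1/2}$ for $0<t\le 1$. Since
$q-q_t=\int_0^tP_r\mu\,dr$, it follows that
\begin{equation}\label{2.q}
  q\ge -C,\qquad q\ge q_t-C\sqrt t\quad\mbox{for }0<t\le 1.
\end{equation}

In the Euclidean case, we have $|v|\le 1$. Polarizing the identity
$\|G(\cdot-x)-G(\cdot-y)\|_2^2=|x-y|/(4\pi)$ gives $E=\frac12\|q\|_2^2$.
Symmetrization yields
$\int x\cdot v\,d\mu=(16\pi)^{-1}\iint|x-y|d\mu(x)d\mu(y)=-E$, and hence, by the
Cauchy--Schwarz inequality,
\begin{equation}\label{2.vir}
  E+\int x\cdot v\,d\rho = \int x\cdot v\,d\nu \le C\sqrt W.
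\end{equation}

For the rest of this section, let (H1)--(H3) hold and let $\rho$ be a solution. We
denote by $\av{\cdot}$ the average over a time interval $[T_0,T]$ and set
\begin{equation}\label{2.Gamma}
\begin{aligned}
  L(t) &= \bigg(\int\rho(t)\log^2(e+\rho(t))dx\bigg)^{1/2}\ge 1, \\
  \Gamma &= \frac{L(T_0)}{T-T_0}+\big\langle L(\sqrt D+\kappa)\big\rangle.
\end{aligned}
\end{equation}

\begin{lemma}[Energy, moment, and density bounds]\label{lem.basic}
It holds that
\begin{equation}\label{2.en}
  \frac{dE}{dt} = -D-\kappa\int q\rho\,dx\le -D+C\kappa.
\end{equation}
In the periodic case, $E\le C$ for all times. In the Euclidean case, with $T_0=0$,
\begin{equation}\label{2.mom}
  \av{E}\le C\big(T^{-1}+\av{\kappa}+\av{W}^{1/2}\big).
\end{equation}
Furthermore, $L(t)\le C(p)\log(e+\|\rho(t)\|_p)$ for $p>1$, $L(t)\le C(1+t)$, and,
if $\kappa>0$,
\begin{equation}\label{2.L}
  L(t)\le C\log(e/\kappa(t)).
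\end{equation}
\end{lemma}

\begin{proof}
The identity in \eqref{2.en} follows by differentiating $E$ with a mollified kernel
and removing the mollification, which is possible since $\rho$ is bounded. The
inequality is a consequence of \eqref{2.q}. In the periodic case, Parseval's identity
gives $\int q\rho\,dx=\int q\mu\,dx+\int q\nu\,dx\ge cE-C$, so that $E$ stays bounded.
In the Euclidean case, the second moment remains finite since $v$ is bounded, and
\eqref{2.vir} shows that
\begin{equation}\label{2.dM}
  \frac12\frac{d}{dt}\int|x|^2\rho\,dx = 3\kappa+\int x\cdot v\,d\rho
  \le 3\kappa-E+C\sqrt W.
\end{equation}
An integration in time yields \eqref{2.mom}.

The function $z\mapsto\log^2(e+z)$ is concave on $[0,\infty)$. For $1<p<\infty$,
Jensen's inequality gives
$L^2\le C(p)\int\rho\log^2(e+\rho^{p-1})dx\le C(p)\log^2(e+\|\rho\|_p^p)$, and the case
$p=\infty$ is obvious. By \eqref{2.q} and the Nash inequality, $y=\|\rho\|_2^2$
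satisfies
$$
  y' = -2\kappa\|\na\rho\|_2^2-\int q\rho^2dx\le -c\kappa y^{1+2/d}+Cy.
$$
Hence $y(t)\le Ce^{Ct}$. If $\kappa>0$, the monotonicity of $\kappa$ also gives
$y(t)\le C\kappa(t)^{-d/2}$. The remaining bounds for $L$ follow.
\end{proof}

The next lemma is the localized form of \eqref{1.ent}.

\begin{lemma}[Localized entropy inequality]\label{lem.ent}
There exists $k=k(d,s)>0$ such that for all $0\le T_0<T$ and $0<a\le a_0$,
$$
  \av{I(\rho)}\le C(1+\Gamma),\qquad \av{Z_a}\le Ca^2+Ca^{-k}\Gamma.
$$
\end{lemma}

\begin{proof}
For $0<\lambda\le 1$, we introduce the nonnegative convex entropy density $h$ and its
pressure $\Pi$,
$$
  h(z)=z\log(1+z/\lambda),\qquad \Pi(z)=zh'(z)-h(z)=\frac{z^2}{\lambda+z}.
$$
They satisfy $0\le z-\Pi(z)\le\min\{z,\lambda\}$ and
$h(z)\le\log(e/\lambda)\,z\log(e+z)$. Let $\phi(x,t)\ge 0$ be bounded together with
$\pa_t\phi$, $\na\phi$, and $\Delta\phi$. If $\kappa>0$, we have
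$\rho\in L^2_{\rm loc}([0,\infty);H^1(\Omega))$ and may test \eqref{1.eq} with
$\phi h'(\rho)$. If $\kappa=0$, we use the characteristics of the Lipschitz field $v$.
After discarding the term $-\kappa\phi h''(\rho)|\na\rho|^2\le 0$, we obtain
\begin{equation}\label{2.loc}
  \frac{d}{dt}\int\phi h(\rho)dx+\int\phi q\Pi(\rho)dx
  \le\int h(\rho)\big(\pa_t\phi+v\cdot\na\phi+\kappa\Delta\phi\big)dx.
\end{equation}

The choice $\phi=1$, $\lambda=1$ gives $\av{\int q\Pi(\rho)dx}\le\Gamma$. The function
$\rho-\Pi(\rho)$ is bounded by one in $L^1\cap L^\infty$, so its convolution with $G$
is bounded. Thus
$$
  I(\rho)=\int q\Pi(\rho)dx+\int(G*\nu)\Pi(\rho)dx+\int G*(\rho-\Pi(\rho))\,\rho\,dx
  \le\int q\Pi(\rho)dx+C,
$$
which proves the first estimate.

Next, fix a smooth function $\Phi:\R\to[0,1]$ with $\Phi=0$ on $(-\infty,1/2]$ and
$\Phi=1$ on $[1,\infty)$, and choose $\phi=\Phi(q_{2\tau}/a)$ and $\lambda=a^5$. By
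\eqref{2.q} and $\sqrt\tau\le a^3$, we have $q\ge a/4$ wherever $\phi>0$, provided that
$a_0$ is small. The set $\{q_{2\tau}>a\}$ has Lebesgue measure at most $Ca^{-3}$; in
the Euclidean case, this holds because $G$ belongs to weak $L^3$. Therefore,
\begin{equation}\label{2.prod}
  \int\phi q\Pi(\rho)dx\ge\frac a4\int_{\{q_{2\tau}>a\}}(\rho-\lambda)dx
  \ge\frac a4(Z_a-Ca^2).
\end{equation}
The first and second derivatives of $P_{2\tau}G$ are bounded by a negative power of
$\tau$, and
$$
  \pa_tq_{2\tau}=\kappa(\Delta P_{2\tau}G)*\rho
  -\sum_{j=1}^d(\pa_jP_{2\tau}G)*(\rho v_j).
$$
Since $\|\rho v\|_1\le\sqrt D$, there exists $k'=k'(d,s)>0$ such that
$$
  |\pa_t\phi+v\cdot\na\phi+\kappa\Delta\phi|\le Ca^{-k'}\big(\sqrt D+|v|+\kappa\big).
$$
The Cauchy--Schwarz inequality and $\log(e/\lambda)\le C/a$ give
$\int h(\rho)dx\le CL/a$ and $\int h(\rho)|v|dx\le CL\sqrt D/a$. Averaging
\eqref{2.loc} over $[T_0,T]$ and using \eqref{2.prod}, we arrive at
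$a(\av{Z_a}-Ca^2)\le Ca^{-k'-1}\Gamma$. This is the second estimate with $k=k'+2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Almost stable states}\label{sec.stat}

Time plays no role in this section. The target satisfies (H1), $\rho$ is a probability
measure (with finite first moment in the Euclidean case), and the constants depend only
on $d$, $s$, and the bounds in (H1).

\subsection{The positive part of $q$}

\begin{lemma}[Quantitative domination principle]\label{lem.dom}
Let $0<a\le 1$. Then
\begin{align}
  \|(q_\tau)_+\|_{L^1(B_r)} &\le Cr^3(a+Z_a)\quad\mbox{for }r\ge 1
  &&\mbox{in the Euclidean case}, \label{3.domR} \\
  \|q\|_1 &\le C(a+Z_a/a) &&\mbox{in the periodic case}. \label{3.domT}
\end{align}
\end{lemma}

\begin{proof}
{\em Step 1: A torsion function.} The function $q_\tau$ is smooth, so
$O=\{q_\tau>2a\}$ is open. In the Euclidean case, $O$ is bounded since $q_\tau$
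vanishes at infinity, and we set $\psi=\mathrm{1}_{B_r}$. In the periodic case, we set
$\psi=1$. Here $q_\tau\ge -C$ has mean zero, which implies that
$|\T^d\setminus O|\ge ca$.

Let $\mathcal B(f,g)=\int A^{1/2}f\,A^{1/2}g\,dx$. This form is the Dirichlet integral
if $\alpha=1$, and it is a double integral of $(f(x)-f(y))(g(x)-g(y))$ against a
positive kernel if $\alpha<1$. Consequently, $\mathcal B(f_+,f_+)\le\mathcal B(f,f)$,
and $\mathcal B(f,g)\le 0$ whenever $f,g\ge 0$ and $fg=0$. Let $U$ be the minimizer of
$$
  \mathcal J(f)=\frac12\mathcal B(f,f)-\int\psi f\,dx
  \quad\mbox{on }\{f\in H^\alpha(\Omega):f=0\mbox{ a.e.\ outside }O\}.
$$
It exists and is unique by the Poincar\'e inequality. As
$\mathcal J(f_+)\le\mathcal J(f)$, we have $U\ge 0$. For a test function
$\varphi\ge 0$ and $t>0$, the function $(U-t\varphi)_+$ is admissible, and so
$\mathcal J(U-t\varphi)\ge\mathcal J(U)$. Letting $t\to 0$ gives $AU\le\psi$ in the
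sense of distributions on all of $\Omega$.

In the Euclidean case, the maximum principle yields $U\le G*\psi\le r^2/2$. In the
periodic case, $1-AU$ is a probability measure, and $G\ge -C$ implies that
$$
  U=\int U\,dx-G*(1-AU)\le(1-ca)\|U\|_\infty+C.
$$
The first equality shows that $U$ is bounded, and then the inequality gives
$U\le C/a$.

The function $(q_\tau-2a)_+=q_\tau-2a+(2a-q_\tau)_+$ is an admissible variation, and
$U(2a-q_\tau)_+=0$. Hence,
\begin{equation}\label{3.dual}
  \int\psi(q_\tau-2a)_+dx=\mathcal B\big(U,(q_\tau-2a)_+\big)
  \le\mathcal B(U,q_\tau)=\int UP_\tau\mu\,dx\le\int P_\tau U\,d\rho.
\end{equation}

{\em Step 2: Two subsolutions.} Let $u_1=U/r^2$ in the Euclidean case and $u_1=aU$ in
the periodic case, and let $u_2=(2a-q_\tau)_+$. Both functions take values in $[0,C]$,
and $u_1u_2=0$. It follows from $Au_1\le 1$ that $u_1\le P_tu_1+t$. Applying $P_\tau$
to \eqref{2.q}, we find that $2a-q_\tau\le P_t(2a-q_\tau)+C\sqrt t$ and therefore
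$u_2\le P_tu_2+C\sqrt t$. Lemma \ref{lem.two} now gives
$$
  (P_\tau u_1)(P_\tau u_2)\le C\tau^\gamma=Ca^3.
$$
On the set $\{q_{2\tau}\le a\}$, we have $P_\tau u_2\ge 2a-q_{2\tau}\ge a$ and thus
$P_\tau u_1\le Ca^2$. We conclude that $\int P_\tau u_1\,d\rho\le C(a^2+Z_a)$.

Together with \eqref{3.dual}, this proves \eqref{3.domR}. In the periodic case, it
shows that $\|(q_\tau)_+\|_1\le C(a+Z_a/a)$. Both $q_\tau$ and $q-q_\tau\ge-C\sqrt\tau$
have mean zero, so $\|q\|_1\le 2\|(q_\tau)_+\|_1+C\sqrt\tau$, and \eqref{3.domT}
follows.
\end{proof}

\subsection{The negative part of $q$ in the whole space}

For $g\in L^2(\R^3)\cap L^6(\R^3)$ and $0<r<R$, H\"older's inequality gives
\begin{equation}\label{3.split}
  \int\frac{|g(y)|}{|x-y|^2}dy\le Cr^{1/2}\|g\|_6+r^{-2}\|g\|_{L^1(B_R(x))}
  +CR^{-1/2}\|g\|_2.
\end{equation}

\begin{lemma}\label{lem.neg}
There exists a universal number $n\ge 1$ with the following property. In the Euclidean
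case, let $\rho$ and $\nu$ be bounded densities, $0<\delta\le 1/2$, and
$\eps=\delta^n$. If
$$
  \|q\|_2+\|q\|_6\le\frac1\delta,\qquad \int|v|d\rho\le\eps,\qquad
  \|q_+\|_{L^1(B_r)}\le\eps r^3\quad\mbox{for all }r\ge 1,
$$
then $W\le C\delta$.
\end{lemma}

\begin{proof}
We fix the scales
$$
  R_0=\delta^{-9},\quad R_1=R_0^{10},\quad R_2=R_0^{11},\quad R_3=R_2^{16},\quad
  m=R_3^{-6},\quad \eps=m^6,
$$
where the last relation defines $n$. The velocity has the representation
\begin{equation}\label{3.rep}
  v(x)=\frac{1}{4\pi}\int\frac{x-y}{|x-y|^3}q(y)dy,
\end{equation}
since both sides are gradient fields with divergence $q$ that vanish at infinity.
It suffices to show that
\begin{equation}\label{3.claim}
  \|q_-\|_{L^1(B_{R_0})}\le C/R_0.
\end{equation}
Indeed, we then have $\|q\|_{L^1(B_{R_0})}\le C\delta^9$, and \eqref{3.split} with
$r=\delta^4$, $R=R_0/2$ gives $|v|\le C\delta$ in $B_{R_0/2}$. The complement of this
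ball has $\nu$-measure at most $C\delta$.

{\em Step 1: A slow outer particle.} Let $\chi_r=\chi(\cdot/r)$, where $\chi$ is smooth
and $\mathrm 1_{B_1}\le\chi\le\mathrm 1_{B_2}$. Since $-\Delta q=\mu$, we have for
$r\ge 1$,
$$
  \rho(\{|y|>2r\})\le\int(1-\chi_r)d\nu+\int q\Delta\chi_r\,dy\le C\delta^{-1}r^{-1/2}.
$$
Choose $\ell>0$ such that $\rho(\{|y|>\ell\})=m$. For a suitable $C$, the set
$\{\ell<|y|\le C(\delta m)^{-2}\}$ has mass at least $m/2$. Hence, it contains a point
$x$ with $|v(x)|\le 2\eps/m$. This point satisfies
\begin{equation}\label{3.x}
  \rho(\{|y|>|x|\})\le m,\qquad |v(x)|\le 2m^5,\qquad
  |x|^2|v(x)|\le C\delta^{-4}m\le C/R_0.
\end{equation}
We set $\omega=x/|x|$ and $y^\perp=y-(y\cdot\omega)\omega$.

{\em Step 2: The case $|x|\le R_2$.} By Newton's theorem, the mean of $-q$ over the
sphere $\pa B_r$ equals $(4\pi)^{-1}\int_r^\infty\mu(\{|y|>t\})t^{-2}dt$. For
$r\ge|x|$, it is at most $m/(4\pi r)$. Since $q_-=q_+-q$, the function
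$g=q_++q_-\mathrm 1_{\{|y|>|x|\}}$ satisfies
\begin{equation}\label{3.g}
  \|g\|_{L^1(B_{2R_3})}\le C\eps R_3^3+CmR_3^2\le CR_3^{-4}.
\end{equation}
We multiply \eqref{3.rep} by $\omega$ and apply \eqref{3.split} to $g$ with $r=1/R_3$
and $R=R_3$:
$$
  \int_{\{|y|<|x|\}}\frac{\omega\cdot(x-y)}{|x-y|^3}q_-(y)dy
  \le 4\pi|v(x)|+C\delta^{-1}R_3^{-1/2}+CR_3^{-2}\le CR_2^{-7}.
$$
The weight on the left-hand side is nonnegative, and it is at least $R_2^{-6}/8$ if
$|y|\le|x|-R_2^{-3}$. The remaining part of $B_{|x|}$ has volume at most $C/R_2$, and
$q_-\le C$ by \eqref{2.q}. Thus $\|q_-\|_{L^1(B_{|x|})}\le C/R_2$. In view of
\eqref{3.g}, this proves \eqref{3.claim}.

{\em Step 3: The case $|x|>R_2$.} The function
$$
  \Psi(y)=|x|^2\bigg(1-\frac{\omega\cdot(x-y)}{|x-y|}\bigg)\in[0,2|x|^2]
$$
satisfies $\int\Psi d\mu=-8\pi|x|^2\omega\cdot v(x)\le C/R_0$. For $|y|\le|x|/2$, we
have
$$
  \Psi(y)=\frac{|x|^2|y^\perp|^2}{|x-y|\,(|x-y|+\omega\cdot(x-y))}
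  =\frac{|y^\perp|^2}{2}\bigg(1+O\bigg(\frac{|y|}{|x|}\bigg)\bigg).
$$
In particular, $\Psi(y)\le\frac12|y^\perp|^2+C|y|^3/|x|$ for all $y\neq x$. Define
$$
  f(y)=\begin{cases}
  \frac12|y^\perp|^2 &\mbox{if }|y^\perp|\le R_0, \\
  R_0^2\big(\frac12+\log(|y^\perp|/R_0)\big) &\mbox{if }|y^\perp|>R_0.
  \end{cases}
$$
Then $f\in C^{1,1}$, $0\le f\le\frac12|y^\perp|^2$, and
$\Delta f=2\cdot\mathrm 1_{\{|y^\perp|<R_0\}}$. Since $R_1/R_2=1/R_0$, the function
$\zeta=f\chi_{R_1}$ satisfies $\zeta\le(1+C/R_0)\Psi$. The finiteness of the third
moment of $\nu$ implies that
$$
  \int\zeta d\rho\le\frac12\int|y^\perp|^2d\nu+\frac{C}{R_0},\qquad
  \int\zeta d\nu\ge\frac12\int|y^\perp|^2d\nu-\frac{C}{R_0}.
$$
Hence $-\int q\Delta\zeta\,dy=\int\zeta d\mu\le C/R_0$. On $B_{2R_1}$, we have
$f\le CR_0^2\log R_1$ and $\int_{B_{2R_1}}|\na f|^2dy\le CR_0^4R_1\log R_1$, so that
$$
  \|\Delta\zeta-\chi_{R_1}\Delta f\|_2
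  =\|2\na f\cdot\na\chi_{R_1}+f\Delta\chi_{R_1}\|_2
  \le CR_0^2R_1^{-1/2}\log R_1\le CR_0^{-2}.
$$
We conclude that
$$
  2\|q_-\|_{L^1(B_{R_0})}\le-\int q\Delta\zeta\,dy+2\|q_+\|_{L^1(B_{2R_1})}
  +C\delta^{-1}R_0^{-2}\le C/R_0,
$$
which is \eqref{3.claim}.
\end{proof}

\subsection{Distance to the target}

We put the previous results into a form that can be averaged in time.

\begin{lemma}\label{lem.stat}
Let $0<a\le 1$. In the periodic case,
\begin{equation}\label{3.T}
  E\le Ca^{2/(d+2)}\big(1+I(\rho)+a^{-2}Z_a\big).
\end{equation}
In the Euclidean case, with $\vartheta=1/(2n)$,
\begin{equation}\label{3.R}
  W\le C\bigg(a^\vartheta\big(1+E+I(P_\tau\rho)\big)+\frac{\sqrt D+Z_a}{a}\bigg).
\end{equation}
\end{lemma}

\begin{proof}
In the periodic case, $2E=\sum|\xi|^{2\alpha-2}|\widehat q(\xi)|^2$, where
$\xi\in2\pi\Z^d\setminus\{0\}$. We have $|\widehat q(\xi)|\le\|q\|_1\le C$ and
$\sum|\xi|^{2\alpha}|\widehat q(\xi)|^2\le 2I(\rho)+2I(\nu)$. Splitting the sum at
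$|\xi|=R$ gives
$$
  E\le CR^d\|q\|_1+CR^{-2}(1+I(\rho)).
$$
Estimate \eqref{3.T} follows from \eqref{3.domT} with $R=a^{-1/(d+2)}$.

In the Euclidean case, $W\le 1$. We may therefore assume that the expression in the
large parentheses in \eqref{3.R} is smaller than a small constant $c_0$. In particular,
$a$ is small. We apply Lemma \ref{lem.neg} to the pair $(P_\tau\rho,P_\tau\nu)$ with
$\delta=a^\vartheta$ and $\eps=\sqrt a$. Note that $P_\tau\nu$ satisfies (H1) uniformly
in $\tau\le 1$ and that the fields of this pair are $q_\tau$ and $P_\tau v$.

By the Sobolev inequality, $\|q_\tau\|_6^2\le C\|\na q_\tau\|_2^2
\le C(1+I(P_\tau\rho))$, and $\|q_\tau\|_2^2\le 2E$. This gives the first assumption
of Lemma \ref{lem.neg} for small $c_0$. The third one follows from \eqref{3.domR} and
$Z_a\le a$. To verify the second one, we observe that
$$
  |\na K(z+y)-\na K(z)|\le C\min\bigg\{1,\frac{|y|}{|z|}\bigg\}
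  \le C\frac{|y|+\sqrt\tau}{|z|+\sqrt\tau}\le C(|y|+\sqrt\tau)P_{2\tau}G(z).
$$
Averaging over $y$ with respect to the heat kernel, we find that
$$
  P_\tau|P_\tau v|\le P_{2\tau}|v|\le|v|+C\sqrt\tau\,(P_{2\tau}G)*(\rho+\nu)
  \quad\mbox{everywhere}.
$$
An integration with respect to $\rho$ gives
$$
  \int|P_\tau v|P_\tau\rho\,dx\le\sqrt D+Ca^3(1+I(P_\tau\rho))\le Ca\le\sqrt a.
$$
Thus, Lemma \ref{lem.neg} yields $\int|P_\tau v|P_\tau\nu\,dx\le Ca^\vartheta$. By the
same kernel estimate and $G*\nu\le C$, this integral differs from $W$ by at most
$C\sqrt\tau$. This proves \eqref{3.R}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The long-time limit}\label{sec.limit}

\begin{lemma}\label{lem.avg}
Let $\rho$ be a solution and let $\Gamma$ be given by \eqref{2.Gamma}. In the Euclidean
case, assume that $T_0=0$ and $T\ge 1$. Then $\av{E}\le C\Gamma^{2\theta}$ for some
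$\theta=\theta(d,s)\in(0,1/2)$.
\end{lemma}

\begin{proof}
We know from Lemma \ref{lem.basic} that $\av{E}\le C$. Hence, we may assume that
$a:=\Gamma^{1/(k+2)}\le a_0$. Lemma \ref{lem.ent} gives $\av{I(\rho)}\le C$ and
$\av{Z_a}\le Ca^2$. In the periodic case, it remains to average \eqref{3.T}. In the
Euclidean case, we average \eqref{3.R}, using $I(P_\tau\rho)\le I(\rho)$ and
$\av{\sqrt D}\le\Gamma\le a^2$, to obtain $\av{W}\le Ca^\vartheta$. Since
$T^{-1}+\av{\kappa}\le\Gamma$, the claim follows from \eqref{2.mom}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.R3}}

Let $T_0=0$ and $\sigma=T^{-1}(1+\int_0^T\kappa\,dt)\le 2$. We deduce from \eqref{2.en}
that $\av{D}\le C\sigma$. If $\kappa>0$, estimate \eqref{2.L} gives
$\Gamma\le C\sqrt\sigma\log(e/\kappa(T))$, and Lemma \ref{lem.avg} yields \eqref{1.R3}.
Again by \eqref{2.en},
\begin{equation}\label{4.point}
  E(\rho(T))\le\frac2T\int_{T/2}^TE\,dt+C\int_{T/2}^T\kappa\,dt
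  \le 2\av{E}+C\int_{T/2}^T\kappa\,dt.
\end{equation}
This proves the rate for $\kappa(t)=\exp(-t^b)$.

Now let $\kappa$ be integrable, possibly zero. By \eqref{4.point} and Lemma
\ref{lem.avg}, it suffices to show that $\Gamma\to 0$ as $T\to\infty$. It follows from
\eqref{2.en} that $D$ is integrable on $(0,\infty)$. Suppose first that
$L(t)\le M\sqrt{1+t}$ for some $M>0$. By Lemma \ref{lem.basic}, this covers the
convergence statement in (i) and the first alternative in (ii). For fixed $T_1$, the
Cauchy--Schwarz inequality on $[T_1,T]$ gives
$$
  \limsup_{T\to\infty}\Gamma\le M\bigg(\int_{T_1}^\infty D\,dt\bigg)^{1/2},
$$
and the right-hand side tends to zero as $T_1\to\infty$. Finally, if $\kappa=0$ and
$\sqrt D$ is integrable, we use $L(t)\le C(1+t)$ and the fact that
$T^{-1}\int_0^T(1+t)\sqrt D\,dt\to 0$ by dominated convergence. \qed

\subsection{Proof of Theorem \ref{thm.Td}}

Let $T\ge 2$, $w=\min\{T/2,\kappa(T/2)^{-1/2}\}\ge 1$, and $T_0=T-w$. On $[T_0,T]$, we
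have $\kappa\le w^{-2}$. Since $E(\rho(T_0))\le C$, inequality \eqref{2.en} gives
$\av{D}\le C/w$ and $E(\rho(T))\le\av{E}+C/w$. By \eqref{2.L},
$\Gamma\le Cw^{-1/2}\log(e/\kappa(T))$. Lemma \ref{lem.avg} now shows that
$$
  E(\rho(T))\le C\big(w^{-1}\log^2(e/\kappa(T))\big)^\theta.
$$
It remains to note that $w^{-1}\le 2/T+\sqrt{\kappa(T/2)}$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The particle system}\label{sec.part}

Let $X$ be a configuration of distinct points in $\R^3$, and let all quantities refer
to $\rho=\rho_X$. The velocity of the $i$th particle and its divergence are
$$
  V_i=v(x_i)=-N\na_{x_i}E_N,\qquad
  Q_i=\diver_{x_i}V_i=\frac1N\sum_{j\neq i}G(x_i-x_j)-G*\nu(x_i)\ge -C.
$$
We have $P_{2\tau}G\le\min\{G,C/\sqrt\tau\}$ and
$P_{2\tau}G*\nu\ge G*\nu-C\sqrt\tau$. Therefore,
\begin{equation}\label{5.comp}
  q_{2\tau}(x_i)\le Q_i+Ca^2,\qquad I(P_\tau\rho_X)\le\frac1N\sum_{i=1}^NQ_i+C
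  \qquad\mbox{if }N\sqrt\tau\ge a^{-2}.
\end{equation}

\subsection{Proof of Theorem \ref{thm.det}}

(i) If $d=2$, we identify $\R^2$ with a plane in $\R^3$. Then $\nu$ satisfies (H1), the
vectors $V_i$ are tangent to the plane, and their planar divergence is $Q_i/2$. In both
dimensions, the assumptions on $X$ thus imply that $V_i=0$ and $Q_i\le 0$ for all $i$.
We infer from \eqref{2.vir} that $E\le C\sqrt W\le C$, so only large $N$ need to be
considered. Define $a$ by $N\sqrt\tau=a^{-2}$; by \eqref{1.Z}, it is a negative power
of $N$. Then \eqref{5.comp} gives $Z_a=0$ and $I(P_\tau\rho_X)\le C$. Since $D=0$,
estimate \eqref{3.R} shows that $W\le Ca^\vartheta$. Hence
$E_N(X)\le Ca^{\vartheta/2}$.

(ii) The set $\mathcal D$ of configurations of distinct points is open and has full
measure. We use three known results.
\begin{enumerate}[\rm (a)]
\item For a bounded target density with finite first moment, every $X(0)\in\mathcal D$
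generates a unique global solution to \eqref{1.part} with $\kappa=0$, and it stays in a
compact subset of $\mathcal D$ \cite{RSW26}.
\item A relatively compact trajectory of the gradient flow of a real analytic function
converges to a critical point \cite{Loj84}.
\item If the differential of a $C^1$ local diffeomorphism at a fixed point has an
eigenvalue of modulus larger than one, then this point has a neighborhood such that all
points whose forward orbits stay in it lie on a $C^1$ submanifold of positive
codimension \cite[Theorem III.7]{Shu87}.
\end{enumerate}
As $E_N$ is analytic on $\mathcal D$, it follows from (a) and (b) that every trajectory
converges to a critical point $X^*\in\mathcal D$. We now argue as in \cite{LPPSJR19}.
The time-one map $F:\mathcal D\to\mathcal D$ is a local diffeomorphism with
differential $\exp(-N\na^2E_N(X^*))$ at $X^*$. The critical points whose Hessian has a
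negative eigenvalue can be covered by countably many neighborhoods as in (c). A
trajectory converging to such a point lies, at some integer time, on one of the
corresponding submanifolds. Preimages of null sets under $F$ are null sets. Hence, for
almost every $X(0)$, the limit satisfies $\na^2E_N(X^*)\ge 0$, and part (i) applies.
\qed

\subsection{Proof of Theorem \ref{thm.sto}}

The drift in \eqref{1.part} is bounded, so the solution is unique in law and $X(t)$
has a density $f(t)$ on $\R^{3N}$. In this proof, $\av{\cdot}$ denotes the expectation
averaged over $[0,T]$. By It\^o's formula and \eqref{2.vir}, inequality \eqref{2.dM}
holds in expectation for $\rho_{X(t)}$. Therefore,
\begin{equation}\label{5.mom}
  \av{E}\le C\big(T^{-1}+\kappa+\av{W}^{1/2}\big)\le C,\qquad
  \frac1N\EE|X(T)|^2\le CT.
\end{equation}
In particular, we may assume that $\eps:=\kappa+(\kappa T)^{-1}+N^{-1}$ is small.

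{\em Step 1: Entropy inequality.} Set
$$
  J_i=\int_{\R^{3N}}\frac{|V_if-\kappa\na_{x_i}f|^2}{f}dX,\qquad
  J=\frac1N\sum_{i=1}^NJ_i.
$$
The classical free energy identity for the Fokker--Planck equation reads
$$
  \frac{d}{dt}\bigg(\int E_Nf\,dX+\frac\kappa N\int f\log f\,dX\bigg)=-J.
$$
The initial free energy is at most $C$, and $E_N\ge 0$. Comparing $f(T)$ with a
Gaussian and using the moment bound in \eqref{5.mom}, we obtain
$N^{-1}\int f(T)\log f(T)dX\ge-C\log(2+T)$. Hence,
\begin{equation}\label{5.J}
  \frac{1}{\kappa T}\int_0^TJ\,dt\le\frac{C}{\kappa T}+\frac{C\log(2+T)}{T}
  \le C\sqrt\eps.
\end{equation}
To be precise, the identity is first applied to mollifications of the Lipschitz
function $E_N$ and of the initial density. The laws then converge by Girsanov's
theorem, the second moments converge since the drifts are uniformly bounded, and $J$ is
lower semicontinuous, so \eqref{5.J} survives the limit. Time averages of the Fisher
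information have been used in this way for Langevin dynamics in \cite{BCESZ22}.

{\em Step 2: Localization.} Let $\phi_i:\R^{3N}\to[0,1]$ be smooth with
$|\na_{x_i}\phi_i|\le M$. The field $\phi_i^2V_i$ is bounded and belongs to
$W^{1,1}_{\rm loc}$, and its divergence with respect to $x_i$ is bounded from below.
Moreover, $f(t)\in W^{1,1}$ for a.e.\ $t$ by \eqref{5.J}. Thus, we may integrate by
parts:
\begin{align*}
  \EE\big[\phi_i^2|V_i|^2+\kappa\phi_i^2Q_i+2\kappa\phi_iV_i\cdot\na_{x_i}\phi_i\big]
  &=\int\phi_i^2V_i\cdot(V_if-\kappa\na_{x_i}f)dX \\
  &\le\frac14\EE\big[\phi_i^2|V_i|^2\big]+J_i.
\end{align*}
Young's inequality leads to
\begin{equation}\label{5.loc}
  \frac12\EE\big[\phi_i^2|V_i|^2\big]+\kappa\EE\big[\phi_i^2Q_i\big]
  \le J_i+4\kappa^2M^2.
\end{equation}
Let $a=\eps^{1/l}$ with $l=6+6/\gamma$. Then $\eps=a^6\tau^2$, and therefore
$$
  N\sqrt\tau\ge a^{-2},\qquad \sqrt\eps\le a^3,\qquad \kappa(a\tau)^{-2}\le a^3.
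$$
We first take $\phi_i=1$ in \eqref{5.loc} and average over $i$ and $t$. By $Q_i\ge -C$,
\eqref{5.comp}, and \eqref{5.J},
$$
  \av{D}\le C\kappa\le Ca^6,\qquad \av{I(P_\tau\rho_X)}\le C.
$$
Next, we take $\phi_i=\Phi(q_{2\tau}(x_i)/a)$ with $\Phi$ as in Lemma \ref{lem.ent}.
Since $|\na P_{2\tau}G|\le C/\tau$, we can choose $M=C/(a\tau)$. By \eqref{5.comp},
$Q_i\ge a/4$ wherever $\phi_i>0$. Dividing \eqref{5.loc} by $\kappa$ and averaging, we
find that
$$
  \frac a4\av{Z_a}\le C\sqrt\eps+C\kappa(a\tau)^{-2}\le Ca^3.
$$
Inserting these bounds into \eqref{3.R} gives $\av{W}\le Ca^\vartheta$, and the theorem
follows from \eqref{5.mom}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{appendix}
\section{An auxiliary result}

The following lemma is an elementary substitute for the monotonicity formula of Alt,
Caffarelli, and Friedman \cite{ACF84}. Its exponent is not sharp, but it covers all
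$0<\alpha\le 1$. Functions on $\T^d$ are regarded as periodic functions on $\R^d$.

\begin{lemma}[Subsolutions with disjoint supports]\label{lem.two}
There exist $\gamma\in(0,1/2]$ and $C>0$, depending only on $d$ and $\alpha$, with the
following property. Let $u_1,u_2:\R^d\to[0,M]$ be measurable with $u_1u_2=0$ a.e., and
assume that $u_i\le P_tu_i+M\sqrt t$ a.e.\ for all $0<t\le 1$ and $i=1,2$. Then
$$
  P_tu_1(x)\,P_tu_2(x)\le CM^2t^\gamma\quad\mbox{for all }x\in\R^d,\ 0<t\le 1.
$$
\end{lemma}

\begin{proof}
The kernel $p_t$ of $P_t$ satisfies
\begin{equation}\label{A.harn}
  p_{2t}(z+y)\ge c\,p_t(z)\quad\mbox{for }z\in\R^d,\ |y|\le t^{1/(2\alpha)}.
\end{equation}
For $\alpha=1$, this follows from $|z+y|^2\le 2|z|^2+2|y|^2$. For $\alpha<1$, it follows
by scaling from the fact that $p_1(z)$ is comparable to $(1+|z|)^{-d-2\alpha}$
\cite{BlGe60}.

Fix $x\in\R^d$ and $0<t\le 1/3$. The functions $g_i=P_{2t}u_i-u_i+2M\sqrt t$ are
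nonnegative, and
$$
  P_{3t}u_i(x)-P_tu_i(x)+2M\sqrt t=P_tg_i(x)\ge 0.
$$
For at least one index $i$, the function $u_i$ vanishes on at least half of the ball
with center $x$ and radius $t^{1/(2\alpha)}$. On this subset, \eqref{A.harn} gives
$g_i\ge P_{2t}u_i\ge cP_tu_i(x)$. As $p_t(x-\cdot)\ge ct^{-d/(2\alpha)}$ on the ball, we
obtain $P_tg_i(x)\ge c_1P_tu_i(x)$ for this index, where
$c_1=c_1(d,\alpha)\in(0,1/2]$.

Set $m_i(t)=P_tu_i(x)+10M\sqrt t$. Since $10\sqrt3-2\ge 15$, we have shown that
$m_i(3t)\ge m_i(t)$ for both indices and $m_i(3t)\ge(1+c_1)m_i(t)$ for one of them.
Consequently,
$$
  m_1(t)m_2(t)\le(1+c_1)^{-1}m_1(3t)m_2(3t)\quad\mbox{for }0<t\le 1/3.
$$
We iterate this inequality until the argument lies in $(1/3,1]$, where $m_i\le 11M$.
The lemma follows with $\gamma=\log(1+c_1)/\log 3$.
\end{proof}
\end{appendix}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

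\end{document}
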